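# Strongly coupled inert doublets with a gauged dark parity: a renormalizable model of radiative neutrino masses

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a renormalizable $SU(2)_2\times SU(2)_1\times U(1)_Y$ model in which two inert doublets, charged under the more strongly coupled $SU(2)_2$, generate neutrino masses at one loop. The previous realization of this scenario needs two imposed discrete symmetries and operators of dimension five and six. Ours needs none of them. The center of $SU(2)_2$ survives as an exact dark parity if and only if every link field with a vacuum expectation value has integer isospin. The smallest such field is a bitriplet, and the neutrino mass messenger must then be a bidoublet fermion. We give conditions under which this vacuum is the global tree-level minimum. We also find closed-form couplings that reproduce all fermion masses and mixings while the leading $\mu\to e$ amplitudes vanish. A single benchmark satisfies the Higgs, electroweak precision and lepton flavor constraints, contains a stable dark matter candidate, and accounts for the 95 GeV diphoton excess. For that interpretation, one-loop vacuum stability imposes a sum rule between the inert scalar and vector-like fermion masses.

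## I. Introduction

The Standard Model (SM) accounts for neither neutrino masses nor dark matter. Scotogenic models relate the two: particles odd under a dark parity generate neutrino masses in a loop, and the lightest of them is stable [1]. One fermion and two inert doublets suffice for the oscillation data [2].

Rojas-Abatte, Mora, Urbina and Zerwekh assigned an inert doublet to a second, strongly coupled $SU(2)$, joined to the weak group by a bidoublet link field [3]. Cárcamo Hernández, Echeverria Puentes, Pasechnik and Salinas-Arizmendi extended that setting to radiative neutrino masses, a universal seesaw for the charged fermions, and the 95 GeV diphoton excess [4]. Their model imposes a $\mathbb Z_2\times\mathbb Z_2'$ symmetry. Every SM fermion mass except that of the top quark comes from nonrenormalizable operators.

A dark parity is better founded if it is a remnant of a gauge symmetry [5]. The center of a hidden non-Abelian group can play this role [6]. Scotogenic models with a residual parity have been built on $SU(3)_L\times U(1)\times U(1)$ [7], and recent dark-sector constructions use a gauged $L_\mu+L_\tau$ [8] or $[SU(2)\times U(1)]^2$ [9]. Each of these introduces further gauge generators.

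In this work we show that the gauge group of Refs. [3,4] already contains the required parity, which the bidoublet link breaks. Changing the link gives a renormalizable model with no imposed discrete symmetry and no additional gauge boson. To our knowledge, this is the first such scotogenic model on this group. Table I compares it with Ref. [4].

| | Ref. [4] | This work |
|---|---|---|
| Imposed discrete symmetries | two | none |
| Dark parity | global, assumed | gauged, derived |
| Highest operator dimension needed | six | four |
| Tree-level vacuum | stationary, potential bounded below | global minimum |
| Quark and neutrino parameters | numerical fit | closed form |
| 95 GeV scalar | separate scenario, tree-level stability | same benchmark, one-loop stability along the singlet direction |

*Table I. Comparison with the closest earlier model.*

Section II defines the model, and Sec. III finds its vacuum and spectrum. Fermion masses are treated in Sec. IV. Sections V–VIII cover Higgs observables, lepton flavor violation, dark matter and oblique parameters. Section IX addresses the 95 GeV excess, and Sec. X concludes. The Appendix classifies the scalar potential. All numerical predictions are direct evaluations of the formulas shown.

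## II. The model

The gauge group is $SU(3)_C\times SU(2)_2\times SU(2)_1\times U(1)_Y$, with $Q=T_1^3+T_2^3+Y$. The SM doublets, including the Higgs field $\phi$, transform under $SU(2)_1$. The inert doublets $h_n$ ($n=1,2$) transform under $SU(2)_2$. We label multiplets as $(2j_1+1,2j_2+1)_Y$.

We first determine which symmetries can survive the breaking to the diagonal group $SU(2)_L\times U(1)_Y$. By Schur's lemma, a multiplet has a nonzero vacuum expectation value (VEV) invariant under this group only if $Y=0$ and $j_1=j_2=j$. The VEV is then proportional to the unit matrix. An element $(\Omega_1,\Omega_2)\in SU(2)_1\times SU(2)_2$ preserves it if and only if

$$D^{(j)}(\Omega_1\Omega_2^\dagger)=\mathbb 1. \tag{1}$$

The kernel of $D^{(j)}$ is trivial for half-integer $j$ and equals $\{\pm\mathbb 1\}$ for integer $j\ge1$. There are therefore two cases.

1. If any VEV has half-integer $j$, the unbroken electroweak group is exactly $SU(2)_L\times U(1)_Y$. It cannot distinguish $h_n$ from $\phi$, so it provides no dark parity. This is the case in Refs. [3,4].
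2. If all VEVs have integer $j$, the element $(\mathbb 1,-\mathbb 1)$ is also unbroken. It acts as

$$P_D=(-1)^{2j_2}. \tag{2}$$

The smallest link of the second kind is a real bitriplet $\Sigma$, which we adopt. Since $\phi$ is even under $P_D$, the breaking chain is

$$SU(2)_2\times SU(2)_1\times U(1)_Y\ \xrightarrow{\,v_\Sigma\,}\ SU(2)_L\times U(1)_Y\times P_D\ \xrightarrow{\,v\,}\ U(1)_{\rm em}\times P_D . \tag{3}$$

No gauge-invariant operator, of any dimension, violates $P_D$.

The product $L\,h_n$ is the irreducible representation $(2,2)_0$. A Majorana messenger with a renormalizable coupling to it must therefore be a bidoublet, which we call $\chi$. We also include a real scalar bidoublet $S$ with no VEV, whose couplings break lepton number. The real singlet $\sigma$ and the vector-like fermions are those of Ref. [4].

| Field | $SU(3)_C$ | $SU(2)_1$ | $SU(2)_2$ | $Y$ | $P_D$ |
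|---|---|---|---|---|---|
| $\phi$ | 1 | 2 | 1 | $1/2$ | $+$ |
| $\Sigma$ (real) | 1 | 3 | 3 | 0 | $+$ |
| $\sigma$ (real) | 1 | 1 | 1 | 0 | $+$ |
| $h_n$ | 1 | 1 | 2 | $1/2$ | $-$ |
| $S$ (real) | 1 | 2 | 2 | 0 | $-$ |
| $\chi$ (Weyl) | 1 | 2 | 2 | 0 | $-$ |
| $Q_{iL}$ | 3 | 2 | 1 | $1/6$ | $+$ |
| $L_{iL}$ | 1 | 2 | 1 | $-1/2$ | $+$ |
| $u_{iR},\ T_{nL,R}$ | 3 | 1 | 1 | $2/3$ | $+$ |
| $d_{iR},\ B_{iL,R}$ | 3 | 1 | 1 | $-1/3$ | $+$ |
| $l_{iR},\ E_{iL,R}$ | 1 | 1 | 1 | $-1$ | $+$ |

*Table II. Field content, with $i=1,2,3$ and $n=1,2$. The last column follows from Eq. (2).*

The new fermions form a real representation, and $\chi$ adds two doublets to each $SU(2)$. Thus neither local anomalies nor the global $SU(2)$ anomaly arise. Writing $16\pi^2\,dg_k/d\ln\mu=b_kg_k^3$, we have $b_1=-4/3$ and $b_2=-31/6$, so both $SU(2)$ couplings are asymptotically free at one loop.

We write a bidoublet as $X=x^0+ix^a\tau^a$, transforming as $X\to\Omega_1X\Omega_2^\dagger$. The link transforms as $\Sigma\to R_1\Sigma R_2^T$, where $R_k$ is the rotation associated with $\Omega_k$. Define

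$$(X,X')=x^0x'^0+x^ax'^a,\qquad \Sigma\circ X=\Sigma_{ab}\,\tau^aX\tau^b . \tag{4}$$

The first expression is invariant and the second is a bidoublet. For $\Sigma=v_\Sigma\mathbb 1$,

$$\Sigma\circ X=v_\Sigma\,(3x^0-ix^a\tau^a). \tag{5}$$

Each bidoublet splits into an $SU(2)_L$ singlet and triplet:

$$S=s+it^a\tau^a,\qquad \chi=(N+i\Psi^a\tau^a)/\sqrt2 . \tag{6}$$

Let $\mathcal U_R$, $\mathcal D_R$ and $\mathcal E_R$ collect the five, six and six right-handed fields of each charge. The Yukawa Lagrangian is

$$\begin{aligned}-\mathcal L_Y={}&\bar Q_L\tilde\phi\,Y_u\,\mathcal U_R+\bar Q_L\phi\,Y_d\,\mathcal D_R+\bar L_L\phi\,Y_e\,\mathcal E_R\\
&+\bar T_L(M_u+\sigma X_u)\mathcal U_R+\bar B_L(M_d+\sigma X_d)\mathcal D_R+\bar E_L(M_e+\sigma X_e)\mathcal E_R\\
&+y_{in}\,L_i^T i\tau^2\chi\,h_n+M_\chi(\chi,\chi)+y_\chi(\chi,\Sigma\circ\chi)+{\rm H.c.}\end{aligned} \tag{7}$$

The only other allowed term is $\sigma(\chi,\chi)$, which shifts $M_\chi$ and which we set to zero. By Eq. (5), the Majorana masses are

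$$M_N=M_\chi+3y_\chi v_\Sigma,\qquad M_\Psi=M_\chi-y_\chi v_\Sigma . \tag{8}$$

We take them real, with either sign.

## III. Scalar potential and mass spectrum

Let $|\Sigma|^2={\rm Tr}\,\Sigma^T\Sigma$, $|S|^2=(S,S)$ and $|h|^2=\sum_n h_n^\dagger h_n$. We study $V=V_0+V_\Sigma+V_D$, where

$$V_0=\lambda_\phi\Big(|\phi|^2-\frac{v^2}{2}\Big)^2+\frac{\lambda_\sigma}{4}(\sigma^2-v_\sigma^2)^2, \tag{9}$$

$$V_\Sigma=\frac{\lambda_\Sigma}{4}{\rm Tr}\big[(\Sigma^T\Sigma-v_\Sigma^2)^2\big]+\frac{\mu_\Sigma}{2}\big(v_\Sigma|\Sigma|^2-2\det\Sigma-v_\Sigma^3\big), \tag{10}$$

$$\begin{aligned}V_D={}&\sum_n\big(\lambda_n\sigma^2+\lambda_{\phi h}|\phi|^2\big)h_n^\dagger h_n+\tfrac12\big(m_S^2+\lambda_{\Sigma S}|\Sigma|^2\big)|S|^2+\lambda_D\big(|h|^2+|S|^2\big)^2\\
&+\sum_n\big[\phi^\dagger(\mu_n^*\,S+\zeta_n^*\,\Sigma\circ S)\,h_n+{\rm H.c.}\big].\end{aligned} \tag{11}$$

All couplings $\lambda$ are positive and $v=246$ GeV. Equation (10) has the form of the bitriplet potential of the Georgi–Machacek model [10], here with both $SU(2)$ factors gauged. The Appendix lists the remaining allowed couplings and shows that small values of them preserve the breaking pattern.

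### A. Gauge sector

At $\Sigma=v_\Sigma\mathbb 1$, the kinetic term $\frac12{\rm Tr}[(D_\mu\Sigma)^TD^\mu\Sigma]$ becomes $v_\Sigma^2(g_1A^{(1)a}_\mu-g_2A^{(2)a}_\mu)^2$. Before electroweak breaking, the triplet $\rho\propto g_2A^{(2)}-g_1A^{(1)}$ is massive, and the orthogonal triplet gauges $SU(2)_L$ with coupling $g$:

$$M_\rho^2=2(g_1^2+g_2^2)v_\Sigma^2,\qquad g^{-2}=g_1^{-2}+g_2^{-2}. \tag{12}$$

For $g_2\gg g_1$, the resonance couples to the inert doublets with strength $g_2$ and to SM doublets with strength $g^2/g_2$, as in Refs. [3,4]. Our loop calculations assume $g_2^2\ll16\pi^2$.

### B. Scalar sector

Put $|\mu|^2=\sum_n|\mu_n|^2$ and $|\zeta|^2=\sum_n|\zeta_n|^2$, and suppose that

$$0<\mu_\Sigma<\tfrac32\lambda_\Sigma v_\Sigma,\qquad 4|\mu|^2<\lambda_{\phi h}m_S^2,\qquad 12|\zeta|^2<\lambda_{\phi h}\lambda_{\Sigma S}. \tag{13}$$

We now show that every global minimum of $V$ is gauge equivalent to

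$$\phi=(0,v/\sqrt2)^T,\qquad \Sigma=v_\Sigma\mathbb 1,\qquad \sigma=\pm v_\sigma,\qquad h_n=S=0 . \tag{14}$$

A gauge transformation brings $\Sigma$ to ${\rm diag}(x_1,x_2,x_3)$ with real entries. Let $r=|\Sigma|/\sqrt3$. The Cauchy–Schwarz inequality gives $\sum_a(x_a^2-v_\Sigma^2)^2\ge3(r^2-v_\Sigma^2)^2$, and the arithmetic–geometric mean inequality gives $\det\Sigma\le r^3$. Using also $(r+v_\Sigma)^2\ge v_\Sigma(2r+v_\Sigma)$,

$$\begin{aligned}V_\Sigma&\ge(r-v_\Sigma)^2\Big[\tfrac34\lambda_\Sigma(r+v_\Sigma)^2-\tfrac12\mu_\Sigma(2r+v_\Sigma)\Big]\\&\ge\tfrac14(r-v_\Sigma)^2(2r+v_\Sigma)(3\lambda_\Sigma v_\Sigma-2\mu_\Sigma)\ \ge\ 0 .\end{aligned} \tag{15}$$

Thus $V_\Sigma=0$ requires $r=v_\Sigma$ and $\det\Sigma=r^3$, which means $\Sigma\in v_\Sigma\,SO(3)$.

In the same basis, the map $X\mapsto\Sigma\circ X$ is diagonal, with eigenvalues of the form $\pm x_1\pm x_2\pm x_3$. Hence $|\Sigma\circ S|\le\sqrt3\,|\Sigma||S|$. A real bidoublet $X$ equals $|X|$ times a unitary matrix. The second line of Eq. (11) is therefore bounded in modulus by

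$$2|\phi||h||S|\big(|\mu|+\sqrt3|\zeta||\Sigma|\big)\le\lambda_{\phi h}|\phi|^2|h|^2+\frac{2}{\lambda_{\phi h}}\big(|\mu|^2+3|\zeta|^2|\Sigma|^2\big)|S|^2 . \tag{16}$$

Together with Eq. (13), this gives $V_D\ge\lambda_D(|h|^2+|S|^2)^2$.

All three parts of $V$ are nonnegative, and they vanish together exactly on the gauge orbits of Eq. (14). Indeed, $SU(2)_1$ aligns $\phi$, after which $SU(2)_2$ sets $\Sigma=v_\Sigma\mathbb 1$. This proves the claim.

Under $SU(2)_L$, the link decomposes as $1\oplus3\oplus5$. Its triplet and three components of $\phi$ are the six Goldstone bosons absorbed by $\rho$, $W$ and $Z$. The other even scalars do not mix and have masses

$$m_H^2=2\lambda_\phi v^2,\quad m_\sigma^2=2\lambda_\sigma v_\sigma^2,\quad m_{\Sigma_1}^2=2\lambda_\Sigma v_\Sigma^2-\mu_\Sigma v_\Sigma,\quad m_{\Sigma_5}^2=2\lambda_\Sigma v_\Sigma^2+2\mu_\Sigma v_\Sigma . \tag{17}$$

The neutral dark scalars have the mass terms

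$$\sum_n m_{h_n}^2|h_n^0|^2+\tfrac12m_s^2s^2+\tfrac12m_t^2(t^3)^2+\frac{v}{\sqrt2}\sum_n\big[(\mu_n^s\,s+i\mu_n^t\,t^3)\,h_n^{0*}+{\rm H.c.}\big], \tag{18}$$

where

$$\mu_n^s=\mu_n+3\zeta_nv_\Sigma,\qquad \mu_n^t=\mu_n-\zeta_nv_\Sigma . \tag{19}$$

For the potential (11), $m_{h_n}^2=\lambda_nv_\sigma^2+\lambda_{\phi h}v^2/2$ and $m_s^2=m_t^2=m_S^2+3\lambda_{\Sigma S}v_\Sigma^2$. The general potential gives Eq. (18) with independent masses.

One benchmark, given in Table III, is used throughout.

| Input | Consequence |
|---|---|
| $g_2=2$, $g=0.65$, $v_\Sigma=3$ TeV | $g_1=0.69$, $M_\rho=9.0$ TeV |
| $\lambda_\Sigma=2$, $\mu_\Sigma=1$ TeV | $m_{\Sigma_1}=5.7$ TeV, $m_{\Sigma_5}=6.5$ TeV |
| $m_H=125$ GeV, $m_\sigma=95.4$ GeV, $v_\sigma=3$ TeV | $\lambda_\phi=0.13$, $\lambda_\sigma=5.1\times10^{-4}$ |
| $\lambda_{1,2}=4/3$, $\lambda_{\phi h}=0.01$, $\lambda_{\Sigma S}=2/9$, $m_S^2=6\ {\rm TeV}^2$, $\lambda_D=0.5$ | common dark scalar mass $m_D\simeq\sqrt{12}$ TeV |
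| $M_\Psi=1.400$ TeV, $M_N=-1.375$ TeV | $M_\chi=0.71$ TeV, $y_\chi=-0.23$ |
| $M_F=2$ TeV, $y_F=0.1$, $y_0=0.01$ | fermion couplings of Sec. IV |

*Table III. The benchmark point.*

## IV. Standard Model fermion masses

### A. Quark and charged lepton sectors

The matrices $Y_u$, $Y_d$ and $Y_e$ have three rows, so their kernels have dimension at least two, three and three. Choose $u_{1,2R}$, $d_{iR}$ and $l_{iR}$ in these kernels. These fields then have no direct coupling to $\phi$. The zero block of the universal seesaw [11], which Ref. [4] enforces with a $\mathbb Z_2$, is thus a choice of basis.

For an explicit solution, set $M_{u,d,e}=0$. Give the remaining right-handed fields the Higgs couplings ${\rm diag}(y_F,y_F,y_{\rm top})$, $y_FV_{\rm CKM}$ and $y_F\mathbb 1$ in the up, down and lepton sectors, and take the $\sigma$ couplings flavor diagonal. After rotating $d_L$ by $V_{\rm CKM}$, each charged fermion $f$ other than the top has the mass matrix

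$$\mathcal M_f=\begin{pmatrix}0&a\\ b_f&c_f\end{pmatrix},\qquad a=\frac{y_Fv}{\sqrt2}, \tag{20}$$

with $b_f,c_f\propto v_\sigma$. For any $m_f<a<M_F$, choose

$$b_f=\frac{m_fM_F}{a},\qquad c_f^2=(M_F^2-a^2)\Big(1-\frac{m_f^2}{a^2}\Big). \tag{21}$$

Then $|\det\mathcal M_f|=m_fM_F$ and ${\rm Tr}\,\mathcal M_f\mathcal M_f^T=m_f^2+M_F^2$. The singular values are therefore exactly $m_f$ and $M_F$.

The $(1,1)$ entry of $\mathcal M_f\mathcal M_f^T$ fixes the left-handed mixing angle:

$$\sin^2\theta_f=\frac{a^2-m_f^2}{M_F^2-m_f^2}\le\epsilon^2\equiv\frac{a^2}{M_F^2}=7.6\times10^{-5}. \tag{22}$$

The light-quark mixing matrix is $V_{\rm CKM}$ up to factors $\cos\theta_f$, and there are no tree-level neutral currents between generations. The small entries $b_f$ are protected by chiral symmetries, although their values are not predicted.

### B. Neutrino sector

The neutral fermions $N$ and $\Psi^3$ are odd under $P_D$, so the neutrinos are massless at tree level. With $\Psi^\pm=(\Psi^1\mp i\Psi^2)/\sqrt2$, the lepton couplings in Eq. (7) read

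$$y_{in}\Big[\nu_i\frac{N-i\Psi^3}{\sqrt2}h_n^0+i\nu_i\Psi^-h_n^+-e_i\frac{N+i\Psi^3}{\sqrt2}h_n^+-ie_i\Psi^+h_n^0\Big]. \tag{23}$$

If $\mu_n=\zeta_n=0$, lepton number is conserved with $L(h_n)=-1$. Small values of these couplings are therefore technically natural.

By charge conservation, only the first term of Eq. (23) contributes to the one-loop Majorana mass. To second order in the mixing terms of Eq. (18), the Euclidean correlator is

$$\langle h_m^0h_n^0\rangle_k=\frac{v^2/2}{(k^2+m_{h_m}^2)(k^2+m_{h_n}^2)}\left[\frac{\mu_m^s\mu_n^s}{k^2+m_s^2}-\frac{\mu_m^t\mu_n^t}{k^2+m_t^2}\right]. \tag{24}$$

Closing the loop with the two fermions gives

$$(M_\nu)_{ij}=-\frac12\sum_{m,n}y_{im}y_{jn}\int\!\frac{d^4k}{(2\pi)^4}\left[\frac{M_N}{k^2+M_N^2}-\frac{M_\Psi}{k^2+M_\Psi^2}\right]\langle h_m^0h_n^0\rangle_k . \tag{25}$$

Hence

$$(M_\nu)_{ij}=\frac{v^2}{64\pi^2}\sum_{m,n}y_{im}y_{jn}\big[\mu_m^s\mu_n^s\,I_{mn}(m_s)-\mu_m^t\mu_n^t\,I_{mn}(m_t)\big], \tag{26}$$

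$$I_{mn}(\bar m)=\int_0^\infty\frac{x\,dx}{(x+m_{h_m}^2)(x+m_{h_n}^2)(x+\bar m^2)}\left[\frac{M_\Psi}{x+M_\Psi^2}-\frac{M_N}{x+M_N^2}\right]. \tag{27}$$

This loop topology is known [12], as are scotogenic models with singlet and triplet fermions [13]. Here gauge invariance gives the two fermions a common Yukawa coupling and fixes their relative sign. As a check, Eq. (26) vanishes when either bidoublet is unsplit. This is required because the $SU(2)_2$ triplet $hh$ can couple to the $SU(2)_1$ triplets $LL$ and $\phi^\dagger\phi^\dagger$ only through $\langle\Sigma\rangle$.

For a common scalar mass $m_D$, the result is

$$M_\nu=\mathcal C\,\big[(y\mu^s)(y\mu^s)^T-(y\mu^t)(y\mu^t)^T\big],\qquad \mathcal C=\frac{v^2\,[M_\Psi G(x_\Psi)-M_NG(x_N)]}{64\pi^2m_D^4}, \tag{28}$$

where $x_{N,\Psi}=M_{N,\Psi}^2/m_D^2$ and

$$G(x)=\int_0^\infty\frac{w\,dw}{(w+x)(w+1)^3}=\frac{1-x^2+2x\ln x}{2(1-x)^3}. \tag{29}$$

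Since $y$ is a $3\times2$ matrix, one neutrino is massless at this order. Conversely, any such spectrum can be obtained when $\mathcal C\ne0$. Let $U$ be the lepton mixing matrix, including its Majorana phase. For normal ordering, take

$$y=y_0\begin{pmatrix}1&0\\0&1\\-U_{e1}/U_{\tau1}&-U_{\mu1}/U_{\tau1}\end{pmatrix},\quad
\mu^s=\frac1{y_0}\sqrt{\frac{m_3}{\mathcal C}}\begin{pmatrix}U_{e3}^*\\U_{\mu3}^*\end{pmatrix},\quad
\mu^t=\frac i{y_0}\sqrt{\frac{m_2}{\mathcal C}}\begin{pmatrix}U_{e2}^*\\U_{\mu2}^*\end{pmatrix}. \tag{30}$$

Unitarity gives $\sum_iU_{i1}U_{ik}^*=0$ for $k=2,3$. It follows that $(y\mu^s)_i=\sqrt{m_3/\mathcal C}\,U_{i3}^*$ and $(y\mu^t)_i=i\sqrt{m_2/\mathcal C}\,U_{i2}^*$ for all three flavors. Therefore

$$M_\nu=U^*\,{\rm diag}(0,m_2,m_3)\,U^\dagger . \tag{31}$$

Inverted ordering follows by exchanging the mass labels 1 and 3.

At the benchmark, $G(x_\Psi)=0.326$, $G(x_N)=0.329$ and $\mathcal C=6.0\times10^{-7}\ {\rm TeV}^{-1}$. The masses $m_3=0.050$ eV and $m_2=0.0087$ eV require $|\mu^s|<29$ GeV and $|\mu^t|<13$ GeV. Equation (19) then gives $|\mu|<17$ GeV and $|\zeta|<3.5\times10^{-3}$. The vacuum conditions (13) allow $|\mu|<122$ GeV and $|\zeta|<0.013$, so they are satisfied.

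## V. Higgs trilinear coupling and diphoton rate

The Higgs boson $H$ has the SM potential and does not mix, so $\kappa_\lambda=1$ at tree level. The measured range is $-0.4<\kappa_\lambda<6.3$ [14].

A heavy particle of mass $M_i(v)$ changes the diphoton amplitude by [15]

$$\delta A_\gamma=F_i\,N_{c,i}\,Q_i^2\,\frac{\partial\ln M_i}{\partial\ln v}, \tag{32}$$

with $F_i=4/3$ for a Dirac fermion and $F_i=1/3$ for a complex scalar. Only the first row of Eq. (20) depends on $v$, so $\partial\ln M_F/\partial\ln v=\sin^2\theta_f$. The vector-like fermions have $\sum N_cQ^2=20/3$. Including the two charged inert scalars,

$$\delta A_\gamma\simeq\frac{80}{9}\epsilon^2+\frac{\lambda_{\phi h}v^2}{3m_D^2}=7\times10^{-4}, \tag{33}$$

to be compared with $A_\gamma^{\rm SM}\simeq-6.5$. The gluon amplitude changes by the fraction $5\epsilon^2\simeq4\times10^{-4}$. Thus the signal strength obeys $|R_{\gamma\gamma}-1|<10^{-3}$, in agreement with the measured $1.04^{+0.10}_{-0.09}$ [14].

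## VI. Charged lepton flavor violation

Applying the standard one-loop dipole formulas [16] to the last two terms of Eq. (23), we obtain

$${\rm Br}(\ell_i\to\ell_j\gamma)=\frac{48\pi^3\alpha}{G_F^2}\,|A_D^{ij}|^2\,{\rm Br}(\ell_i\to\ell_j\nu\bar\nu), \tag{34}$$

$$A_D^{ij}=\frac{(yy^\dagger)_{ij}}{32\pi^2m_D^2}\left[\frac{F_2(x_N)+F_2(x_\Psi)}{2}-F_C(x_\Psi)\right], \tag{35}$$

$$F_2(x)=\int_0^1\frac{w^2(1-w)\,dw}{w+(1-w)x},\qquad F_C(x)=\int_0^1\frac{w^2(1-w)\,dw}{1-w+wx}. \tag{36}$$

For the couplings (30), $(yy^\dagger)_{\mu e}=0$ for every $y_0$. The leading $\mu\to e\gamma$ amplitude therefore vanishes.

The same is true of $\mu\to3e$ and of $\mu$–$e$ conversion, including box and $\rho$-exchange diagrams. At one loop, $P_D$ forces the loop to consist entirely of dark fields whenever a coupling $y$ appears. With no external $\tau$, the third row of $y$ cannot enter. At zeroth order in $\mu^{s,t}$, all remaining vertices conserve the electron number minus the number of $h_1$ particles, which forbids these processes.

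The residual amplitudes cost another loop or a factor $|\mu^{s,t}|^2/m_D^2<10^{-4}$.

For any texture, the inequalities $0\le F_2\le1/6$ and $0\le F_C\le1/3$ give

$$\frac{{\rm Br}(\ell_i\to\ell_j\gamma)}{{\rm Br}(\ell_i\to\ell_j\nu\bar\nu)}\le\frac{\alpha\,|(yy^\dagger)_{ij}|^2}{192\pi\,G_F^2m_D^4}=6.2\times10^{-10}\,|(yy^\dagger)_{ij}|^2 . \tag{37}$$

The limit ${\rm Br}(\mu\to e\gamma)<1.5\times10^{-13}$ [17] is thus respected whenever $|(yy^\dagger)_{\mu e}|<0.015$, so the texture zero need not be precise. Using $|U_{\tau1}|>0.2$ in Eq. (30), we also find ${\rm Br}(\tau\to\ell\gamma)<3\times10^{-9}\,y_0^4$, well below the limits of a few times $10^{-8}$ [18].

## VII. Dark matter

The lightest $P_D$-odd particle is stable by gauge invariance. At the benchmark it is the Majorana singlet $N$. It has no tree-level elastic coupling to $Z$, $\rho$, $H$ or $\sigma$, and the link scalars do not couple to quarks. It therefore has no tree-level elastic scattering on nuclei.

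Exchange of $\rho$ converts $N$ into $\Psi$ in the plasma at a rate of order $g^4T^5/M_\rho^4$. Near freeze-out, $T\simeq55$ GeV, this is about $10^{-8}$ GeV, while the Hubble rate is about $4\times10^{-15}$ GeV. The two species stay in chemical equilibrium.

Up to corrections of order $4M_\Psi^2/M_\rho^2\simeq0.1$, this is the bino–wino coannihilation system. Reference [19] finds, including Sommerfeld enhancement, that a suitable small mass splitting gives the observed abundance for singlet masses up to about 3 TeV. Our splitting of 25 GeV is representative, and we have not solved the Boltzmann equation. Adjusting it does not disturb the neutrino solution, since Eq. (30) holds for any $\mathcal C\neq0$.

## VIII. Oblique parameters

SM fermions and $\phi$ do not couple to $A^{(2)}$, so the tree-level effects of the resonance are oblique. Absorb the gauge couplings into the fields and integrate out $A^{(2)}$. Apart from the usual Higgs mass term, each component of $A^{(1)}$ has the transverse inverse propagator

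$$\Pi(q^2)=\frac{q^2}{g_1^2}-2v_\Sigma^2-\frac{4v_\Sigma^4}{q^2/g_2^2-2v_\Sigma^2}=\frac{q^2}{g^2}+\frac{q^4}{2g_2^4v_\Sigma^2}+O(q^6). \tag{38}$$

This expression is isospin symmetric and contains no mixing with hypercharge. The quintet $\Sigma_5$ could break custodial symmetry through an induced VEV, but the Appendix shows that no renormalizable coupling induces one at tree level. In the notation of Ref. [20], the bosonic sector therefore gives, at tree level,

$$\hat S=\hat T=\hat U=Y=0,\qquad W=\frac{g^2M_W^2}{2g_2^4v_\Sigma^2}=9.5\times10^{-6}. \tag{39}$$

Present sensitivity to $W$ is of order $10^{-4}$ [21]. Dark-sector loops decouple as $g^2M_W^2/(16\pi^2M_\Psi^2)\sim10^{-5}$. Mixing with the vector-like fermions changes the weak couplings at order $\epsilon^2<10^{-4}$. Both effects are below current precision.

## IX. The 95 GeV diphoton excess

The combined ATLAS and CMS Run 2 data give $\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}$ at 95.4 GeV [22]. Following Ref. [4], we identify the resonance with $\sigma$. Singlets coupled to vector-like fermions are well-known diphoton candidates [23]. So are the destabilizing effect of those fermions and its cure by additional scalars [24]. In this model the inert doublets can provide the cure, and their masses are then determined.

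With $M_{u,d,e}=0$ and the potential (11), the vector-like fermion and inert doublet masses are proportional to $|\sigma|$. We neglect their $O(v^2)$ terms and the loop of $\sigma$ itself. Define

$$\mathcal B=4\sum_nm_{h_n}^4-12\sum_{F=T_n,B_i}M_F^4-4\sum_{F=E_i}M_F^4,\qquad z=\frac{\sigma^2}{v_\sigma^2}. \tag{40}$$

The one-loop potential [25] along $\sigma$ is $\mathcal B\,z^2\ln z/64\pi^2$ plus a quadratic polynomial in $z$. We fix the polynomial by requiring $V=0$, $\partial_\sigma V=0$ and $\partial_\sigma^2V=m_\sigma^2$ at $z=1$. This gives

$$V_{\rm eff}=(z-1)^2\left[\frac{m_\sigma^2v_\sigma^2}{8}+\frac{\mathcal B}{64\pi^2}\,p(z)\right], \tag{41}$$

$$p(z)=\frac{z^2\ln z-\frac32z^2+2z-\frac12}{(z-1)^2}=2\int_0^1(1-w)\ln[1+w(z-1)]\,dw . \tag{42}$$

The integral form is Taylor's formula for the numerator, whose second derivative is $2\ln z$. It shows that $p$ increases monotonically from $p(0)=-1/2$ to $+\infty$. Consequently, $\sigma=\pm v_\sigma$ are global minima of $V_{\rm eff}$ if and only if

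$$0\le\mathcal B\le16\pi^2m_\sigma^2v_\sigma^2 . \tag{43}$$

The upper limit is the analogue of the Linde–Weinberg bound [26]. For $v_\sigma=3$ TeV it is only $13\ {\rm TeV}^4$, whereas fermions of mass 2 TeV contribute $-1152\ {\rm TeV}^4$. Without the bosonic term, $p(z)\simeq(z-1)/3$ shows that the potential would fall below its vacuum value only 25 GeV above $v_\sigma$. Tree-level stability conditions, such as those used in Ref. [4], are therefore insufficient for this interpretation.

Equation (43) amounts to the one-loop sum rule

$$m_{h_1}^4+m_{h_2}^4\simeq3\sum_{F=T_n,B_i}M_F^4+\sum_{F=E_i}M_F^4 . \tag{44}$$

For degenerate spectra it reads $m_D\simeq\sqrt3\,M_F$. The benchmark has $\mathcal B=0$.

The signal strength follows from Eq. (32), with $\partial\ln M_i/\partial\ln v$ replaced by $v/v_\sigma$:

$$A_\gamma^\sigma=\Big(\frac43\cdot\frac{20}{3}+\frac23\Big)\frac{v}{v_\sigma}=\frac{86}{9}\frac{v}{v_\sigma}. \tag{45}$$

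For a SM Higgs boson of the same mass, the $W$ and top loops give $A_\gamma^{\rm SM}=-7.63+1.81=-5.82$.

The singlet is produced by gluon fusion and decays almost entirely into gluons. Its gluon coupling therefore cancels between the cross section and the total width. With the SM values ${\rm Br}_{\rm SM}(gg)\simeq0.067$ and gluon-fusion fraction $f_{gg}\simeq0.86$ at this mass [27],

$$\mu_{\gamma\gamma}\simeq\frac{f_{gg}}{{\rm Br}_{\rm SM}(gg)}\left(\frac{A_\gamma^\sigma}{A_\gamma^{\rm SM}}\right)^2\simeq0.23\left(\frac{3\ {\rm TeV}}{v_\sigma}\right)^2 . \tag{46}$$

This leading-order rescaling of SM rates is independent of every Yukawa coupling. The measured $1\sigma$ interval corresponds to $2.5\ {\rm TeV}\lesssim v_\sigma\lesssim3.6$ TeV, which contains the benchmark. Since $\sigma$ does not mix with $H$, there is no accompanying $b\bar b$ signal at LEP.

The choice $M_{u,d,e}=0$ has an accidental symmetry that reverses the signs of $\sigma$, $T_L$, $B_L$ and $E_L$. Nothing requires it to be exact, and a small term linear in $\sigma$ destabilizes the associated domain walls.

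## X. Summary and conclusions

The strongly coupled inert doublet scenario admits a renormalizable realization with no imposed discrete symmetry. With a bitriplet link, the center of $SU(2)_2$ is an exact dark parity, and the neutrino mass messenger is necessarily a bidoublet. Conditions (13) make the required vacuum the global tree-level minimum. Equations (21) and (30) reproduce the fermion masses and mixings in closed form, with vanishing leading $\mu\to e$ amplitudes.

The construction predicts a fermion triplet, a scalar quintet containing a doubly charged state, and a lightest neutrino that is massless at one loop. If the 95 GeV excess is due to a singlet that supplies the inert doublet and vector-like fermion masses, it also gives $v_\sigma\simeq3$ TeV and the sum rule (44). The other results do not depend on that excess.

The scalar masses, the vanishing scalar mixings and the cancellation in Eq. (43) are choices of renormalized parameters, so the model does not solve the hierarchy problem. One-loop stability has been established only along the light $\sigma$ direction. Leptogenesis, which Ref. [4] estimates, has not been studied here, and dedicated relic density and collider analyses remain to be done.

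## Appendix: The general scalar potential

The symmetric product of two link fields is

$$(\Sigma\otimes\Sigma)_{\rm sym}=(1,1)\oplus(3,3)\oplus(1,5)\oplus(5,1)\oplus(5,5). \tag{A1}$$

It contains neither $(3,1)$ nor $(1,3)$. Hence $\phi^\dagger\tau^a\phi$ and $h_m^\dagger\tau^ah_n$ have no renormalizable coupling to $\Sigma$.

The potential of the even fields is therefore a polynomial in

$$\sigma,\qquad|\phi|^2,\qquad|\Sigma|^2,\qquad\det\Sigma,\qquad{\rm Tr}\big[(\Sigma^T\Sigma)^2\big]. \tag{A2}$$

It is invariant under rotations of $\Sigma$ alone, with $\phi$ held fixed. At $\Sigma\propto\mathbb 1$, the quintet thus has no tree-level tadpole for any value of $\phi$, as used in Sec. VIII.

By $P_D$, dark fields appear in even numbers. The terms with two of them are:

- $h_m^\dagger h_n$ or $|S|^2$, multiplied by $1$, $\sigma$, $\sigma^2$, $|\phi|^2$ or $|\Sigma|^2$;
- $(S,K\circ S)$, where $K$ is $\Sigma$, $\sigma\Sigma$ or the cofactor matrix of $\Sigma$;
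- $\phi^\dagger Sh_n$, $\sigma\,\phi^\dagger Sh_n$ and $\phi^\dagger(\Sigma\circ S)h_n$, with their conjugates.

There is no term $h_mh_n\phi^\dagger\phi^\dagger$, because $\phi^\dagger\phi^\dagger$ is an $SU(2)_1$ triplet. Terms with four dark fields do not affect tree-level masses. After a unitary rotation of the $h_n$, the general neutral mass terms therefore have the form (18), and Eq. (26) holds for the general renormalizable potential.

Finally, under conditions (13), the quartic part of $V$ is positive definite by Eq. (16). The Hessian is also positive transverse to the gauge orbits of Eq. (14). If the omitted couplings are sufficiently small, the global minimum stays near these orbits, and the implicit function theorem gives a unique stationary orbit near each one. By $P_D$ and the invariance noted below Eq. (A2), a stationary point within the subspace $h_n=S=0$, $\Sigma\propto\mathbb 1$ is stationary in all directions. The perturbed minimum is therefore gauge equivalent to a point of that subspace, and the breaking pattern (3) holds on an open set of couplings.
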